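\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Short Proof of Two Comparison Theorems]
{A Short Proof of the Bishop and Laplacian Comparison Theorems on Three Dimensional Sasakian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the subriemannian Bishop and Laplacian comparison theorems of Agrachev and Lee from the second variation of one scalar variational problem.
\end{abstract}

\maketitle

\section{Introduction}

Agrachev and Lee \cite{AgLe} proved a Bishop theorem and a Laplacian comparison theorem for the subriemannian distance of a three dimensional Sasakian manifold. Earlier volume estimates are in \cite{Hu,ChYa}. The proof in \cite{AgLe} and its extensions \cite{LeLi,BaRi} rest on canonical Darboux frames and matrix Riccati equations. The Bishop theorem also uses the cut loci of the model spaces, computed in \cite{BoRo}. Another proof of the Laplacian comparison \cite{BGKT} applies the index lemma to a family of Riemannian metrics and passes to the limit. In this paper, we prove both theorems in dimension three without these tools. The curvature enters only through the form $\int(u'^2-(h^2+\kappa)u^2)$ on scalar functions with prescribed integral. The cut locus computations are replaced by the fact that two circles meet in at most two points and, for $SL(2)$, by the isoperimetric inequality of the hyperbolic plane.

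The ingredients are classical. The relation between geodesics and Dido's problem is explained in \cite{Mo,AgGa}, and the form above is the stability form of the isoperimetric problem \cite{BCE}. Rumin \cite{Ru} and Hughen \cite{Hu} used the second variation of subriemannian length to bound the diameter, and the Jacobi equation in the present setting was studied in \cite{ChYa}. Testing an index form on the model Jacobi field is the usual Riemannian argument, and it is also the idea of \cite{BGKT}. Our contribution is to carry it out directly, in a chart where both the Jacobian and the sub-Laplacian can be read off from one scalar form.

In section \ref{Fermi}, we expand the length of horizontal curves in Fermi coordinates. In section \ref{Jacobi}, we express the Jacobian of the exponential map through the resulting form. Section \ref{spaceform} treats the model spaces. The Bishop theorem and its equality case are proved in section \ref{Bishop}. In section \ref{Laplace}, we prove the Laplacian comparison in both directions, together with the Sasakian Hessian comparison. We also show there that the reverse inequality needs a restriction which is not stated in \cite{AgLe}.

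\smallskip

\section{Subriemannian Length in Fermi Coordinates}\label{Fermi}

In this section, we fix the notation and compute the second variation of length.

Let $M$ be a connected three dimensional manifold with a contact form $\sigma$ and a metric $g$ on $\Delta=\ker\sigma$ whose area form is $d\sigma|_\Delta$. Let $v_0$ be the Reeb field and let $\eta=\sigma\wedge d\sigma$ be the volume. The sub-Laplacian is $\Delta_H=\operatorname{div}_\eta\nabla_H$, where $\nabla_H$ is the horizontal gradient. We assume that the subriemannian distance $d$ is complete and that $M$ is Sasakian, that is, the flow of $v_0$ preserves $g$. Locally, the orbits of $v_0$ then form an oriented Riemannian surface whose area form pulls back to $d\sigma$. Its Gauss curvature pulls back to the Tanaka-Webster curvature $\kappa$, normalized as in \cite{AgLe}.

By a geodesic of curvature $h$ we mean a unit speed horizontal curve whose local projections have constant signed geodesic curvature $h$. We use the following basic facts \cite{Mo,ABB}: closed balls are compact, any two points are joined by a shortest horizontal curve, and every such curve, parametrized by arc length, is a geodesic. Fix a point $x$ and put $r=d(x,\cdot)$. Let $t\mapsto E(t,\theta,h)$ be the geodesic of curvature $h$ which leaves $x$ at angle $\theta\in S^1$. The map $E$ is smooth.

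Let $\gamma:[0,\ell]\to M$ be an injective geodesic of curvature $h$ starting at $x$, prolonged slightly at both ends. We assign the coordinates $(s,y,z)$ to the point reached as follows. Start at $\gamma(s)$, follow for time $y$ the geodesic of curvature zero which leaves $\gamma$ orthogonally to the left, and then follow $v_0$ for time $z$. Along $\gamma$ the three coordinate vectors are independent, so this defines a chart near $\gamma([0,\ell])$.

In this chart $v_0=\partial_z$, and $(s,y)$ are Fermi coordinates on the quotient surface. Its metric is therefore $G(s,y)^2ds^2+dy^2$, where
\begin{equation}\label{G}
G=1-hy-\tfrac12\kappa(\gamma(s))y^2+O(y^3).
\end{equation}
The form $\sigma$ is independent of $z$, vanishes on $\partial_y$ and on $\dot\gamma$, and satisfies $d\sigma=G\,ds\wedge dy$. Hence $\eta=G\,ds\wedge dy\wedge dz$ and
\begin{equation}\label{A}
\sigma=dz-A\,ds,\qquad A=\int_0^yG\,dy=y-\tfrac12hy^2+O(y^3).
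\end{equation}

Put $K(s)=h^2+\kappa(\gamma(s))$ and, for $0<t\leq\ell$,
\[
Q_t(u)=\int_0^t(u'^2-Ku^2)\,ds.
\]
Let $\U_t(a,b)$ be the set of smooth functions $u$ on $[0,t]$ such that
\[
u(0)=0,\qquad u(t)=a,\qquad \int_0^tu\,ds=b.
\]

Let $f$ be a function on $[0,\ell]$ with $f(0)=0$ and small $C^1$ norm $\|f\|$. The graph $y=f(s)$ lifts to a horizontal curve from $x$ to $(\ell,f(\ell),Z(f))$ of length $L(f)$, where
\[
Z(f)=\int_0^\ell A(s,f)\,ds,\qquad L(f)=\int_0^\ell\sqrt{G(s,f)^2+f'^2}\,ds.
\]
Substituting (\ref{G}) and (\ref{A}), we get
\begin{equation}\label{expand}
\begin{split}
Z(f)&=\int_0^\ell f\,ds+O(\|f\|^2),\\
L(f)+hZ(f)&=\ell+\tfrac12Q_\ell(f)+O(\|f\|^3).
\end{split}
\end{equation}

\begin{lem}\label{second}
Assume that $\gamma$ is minimizing. For every $u$ in $\U_\ell(a,b)$,
\begin{equation}\label{barrier}
r(\ell,\eps a,\eps b)+h\eps b\leq\ell+\tfrac12\eps^2Q_\ell(u)+O(|\eps|^3)\quad\text{as }\eps\to0.
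\end{equation}
In particular, $Q_\ell\geq0$ on $\U_\ell(0,0)$. If $\kappa\geq k$ along $\gamma$, then
\begin{equation}\label{cut}
\ell^2(h^2+k)\leq4\pi^2.
\end{equation}
\end{lem}

\begin{proof}
Fix $\phi$ in $\U_\ell(0,1)$. We have $Z(\eps u+\beta\phi)=\eps b+\beta+O(\eps^2+\beta^2)$. By the implicit function theorem, this equals $\eps b$ for some $\beta=O(\eps^2)$. The lift of $f=\eps u+\beta\phi$ then ends at $(\ell,\eps a,\eps b)$, where $r\leq L(f)$. So (\ref{barrier}) follows from (\ref{expand}).

When $a=b=0$, the left side of (\ref{barrier}) is $\ell$, and so $Q_\ell(u)\geq0$. The choice $u=\sin(2\pi s/\ell)$ gives (\ref{cut}).
\end{proof}

\smallskip

\section{Jacobi Functions}\label{Jacobi}

In this section, we relate $Q_t$ to the Jacobian of $E$.

We call $u$ a Jacobi function if $u(0)=0$ and $u''+Ku=c$ for some constant $c$. These functions form a plane. Let $u_1$ be the one with $u_1'(0)=1$ and $c=0$, and let $u_2$ be the one with $u_2'(0)=0$ and $c=1$. Put
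\[
w_i(t)=\int_0^tu_i\,ds,\qquad D=u_2w_1-u_1w_2.
\]
Since $u_1=t+O(t^3)$ and $u_2=t^2/2+O(t^4)$, we have $D\sim t^4/12$ as $t\to0$.

\begin{lem}\label{jacobian}
At the parameters $(\ell,\theta,h)$ of an injective geodesic $\gamma$, we have $E^*\eta=\pm D(\ell)\,dt\wedge d\theta\wedge dh$.
\end{lem}

\begin{proof}
Geodesics from $x$ close to $\gamma$ are lifts of graphs $y=f(s)$. With $W=\sqrt{G^2+f'^2}$, the geodesic curvature of such a graph is
\[
\frac1G\left(\Big(\frac{f'}W\Big)'-\frac{GG_y}W\right).
\]
By (\ref{G}), this is $h+f''+Kf$ to first order in $f$. So the derivatives of $f$ with respect to $\theta$ and $h$ are $u_1$ and $u_2$. By (\ref{expand}), those of $Z(f)$ are $w_1(\ell)$ and $w_2(\ell)$. Thus $\partial_tE=\partial_s$ and, modulo $\partial_s$,
\[
\partial_\theta E=u_1(\ell)\partial_y+w_1(\ell)\partial_z,\qquad \partial_hE=u_2(\ell)\partial_y+w_2(\ell)\partial_z.
\]
The claim follows since $G=1$ along $\gamma$.
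\end{proof}

\begin{lem}\label{index}
Let $0<t\leq\ell$.
\begin{enumerate}
\item If $D(t)\neq0$, each $\U_t(a,b)$ contains exactly one Jacobi function $u$. For $(a,b)=(1,0)$, it satisfies $Q_t(u)=D'(t)/D(t)$.
\item If $Q_t\geq0$ on $\U_t(0,0)$, a Jacobi function in $\U_t(a,b)$ minimizes $Q_t$ on $\U_t(a,b)$.
\item If $Q_t$ is positive definite on $\U_t(0,0)$, then $D(t)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u$ be a Jacobi function and let $v$ be in $\U_t(a,b)$. Integration by parts in the bilinear form of $Q_t$ gives
\begin{equation}\label{parts}
Q_t(u,v)=u'(t)a-cb.
\end{equation}
So $u$ is $Q_t$-orthogonal to $\U_t(0,0)$, which proves (2).

Up to sign, $D(t)$ is the determinant of the map $u\mapsto(u(t),\int_0^tu)$ on Jacobi functions. This gives the first part of (1). It also gives (3), because $Q_t$ vanishes on the kernel of this map. Finally, the Jacobi function in $\U_t(1,0)$ is $u=(w_1(t)u_2-w_2(t)u_1)/D(t)$. Since $D'=u_2'w_1-u_1'w_2$, we get $Q_t(u)=u'(t)=D'(t)/D(t)$.
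\end{proof}

Given a constant $k$, we put a bar over the objects obtained by replacing $K$ with the constant $\mu=h^2+k$. Lemma \ref{index} holds for them as well. With $\tau=t\sqrt{|\mu|}$, solving the equation $u''+\mu u=c$ gives
\begin{equation}\label{Dbar}
\bar D(t)=
\begin{cases}
\mu^{-2}(2-2\cos\tau-\tau\sin\tau)&\text{if }\mu>0,\\
\mu^{-2}(2-2\cosh\tau+\tau\sinh\tau)&\text{if }\mu<0,\\
t^4/12&\text{if }\mu=0.
\end{cases}
\end{equation}
Wirtinger's inequality states that $\int_0^tv'^2\geq(2\pi/t)^2\int_0^tv^2$ whenever $v(0)=v(t)$ and $\int_0^tv=0$. Together with Lemma \ref{index}(3), it shows that
\begin{equation}\label{Wirtinger}
\begin{gathered}
\text{if }t^2\mu<4\pi^2,\text{ then }\bar Q_t\text{ is positive definite on }\U_t(0,0)\\
\text{and }\bar D>0\text{ on }(0,t].
\end{gathered}
\end{equation}

\smallskip

\section{Balls in Sasakian Space Forms}\label{spaceform}

In this section, we bound the volume of the model balls from below.

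Let $M^k$ be $SU(2)$ if $k>0$, the Heisenberg group if $k=0$, and either $SL(2)$ or its universal cover if $k<0$. It carries the left invariant structure with orthonormal frame $v_1,v_2$ and
\[
[v_1,v_2]=-v_0,\qquad[v_0,v_1]=-kv_2,\qquad[v_0,v_2]=kv_1.
\]
The Reeb flow makes $M^k$ a principal bundle over the complete simply connected surface $\Sigma^k$ of curvature $k$. Its orbits have period $4\pi/|k|$ in $SU(2)$ and $SL(2)$, and they are not closed in the other two groups. We write $\eta^k(B^k(R))$ for the volume of a ball of radius $R$ in $M^k$, and we put
\[
U_R=\{(t,\theta,h)\,|\,0<t<R,\ t^2(h^2+k)<4\pi^2\}.
\]
Integrals over subsets of $U_R$ are taken with respect to $dt\,d\theta\,dh$.

\begin{prop}\label{model}
Let $R>0$. If $M^k=SL(2)$, assume that $R\leq2\sqrt2\,\pi/\sqrt{-k}$. Then the map $E$ of $M^k$ is injective on $U_R$, and
\[
\int_{U_R}\bar D\leq\eta^k(B^k(R)).
\]
\end{prop}

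\begin{proof}
Realize $\Sigma^k$ as the Riemann sphere, the plane, or the Poincar\'e disc. A curve of constant geodesic curvature $h$ runs along a Euclidean circle or line. It closes up only if $h^2+k>0$, and then after length $2\pi/\sqrt{h^2+k}$. So a geodesic with parameters in $U_R$ projects to a simple circular arc with distinct ends.

Suppose that two different such geodesics have the same endpoint. Their projections are different arcs with the same two ends. A circular arc is determined by its ends and one more point, so the two arcs together form a Jordan curve. It bounds a disc of area $S>0$, and its horizontal lift is closed. By Stokes' theorem, the ends of this lift differ by the Reeb flow for time $\pm S$. Hence $S$ is a period of the Reeb flow.

This leaves only $SU(2)$ and $SL(2)$, with $S\geq4\pi/|k|$. The first case is impossible because the whole sphere has area $4\pi/k$. In the second case, the Jordan curve has length $P<2R$. The isoperimetric inequality $P^2\geq4\pi S+|k|S^2$ of the hyperbolic plane \cite{Os} gives
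\[
4R^2>4\pi S+|k|S^2\geq32\pi^2/|k|,
\]
contrary to the assumption on $R$.

So $E$ maps $U_R$ injectively into the ball. By Lemma \ref{jacobian} and (\ref{Wirtinger}), its Jacobian has absolute value $\bar D$.
\end{proof}

\smallskip

\section{Volume Comparison}\label{Bishop}

In this section, we prove the Bishop theorem \cite[Theorem 6.1]{AgLe}. We work with open balls. This makes no difference, since the sphere of radius $R$ lies in the null set $E(\{t=R\})$.

\begin{thm}[Subriemannian Bishop Theorem]\label{BishopThm}
Let $M$ be a complete three dimensional Sasakian manifold with $\kappa\geq k$ on $B(x,R)$. If $M^k=SL(2)$, assume that $R\leq2\sqrt2\,\pi/\sqrt{-k}$. Then
\[
\eta(B(x,R))\leq\eta^k(B^k(R)).
\]
If equality holds, then $\kappa=k$ on $B(x,R)$.
\end{thm}

Note that no bound on $R$ is needed for $k<0$ if the model is the universal cover of $SL(2)$.

\begin{proof}
Let $\Omega$ be the relatively closed subset of $U_R$ on which $r(E(t,\theta,h))=t$. Let $\gamma$ be the minimizing geodesic given by a point $(\ell,\theta,h)$ of $\Omega$. We claim that
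\begin{equation}\label{pointwise}
|D(\ell)|\leq\bar D(\ell),\quad\text{with strict inequality if }\kappa(\gamma(\ell))>k.
\end{equation}

By (\ref{Wirtinger}), $\bar D>0$ on $(0,\ell]$. Take $t$ in $(0,\ell]$ with $D(t)\neq0$, and let $u$ and $\bar u$ be the Jacobi functions in $\U_t(1,0)$ for $K$ and $\mu$, respectively. Since $\gamma|_{[0,t]}$ is minimizing and $K\geq\mu$, Lemmas \ref{second} and \ref{index} give
\begin{equation}\label{chain}
\frac{D'(t)}{D(t)}=Q_t(u)\leq Q_t(\bar u)\leq\bar Q_t(\bar u)=\frac{\bar D'(t)}{\bar D(t)}.
\end{equation}
So the derivative of $(D/\bar D)^2$ is nonpositive wherever $D\neq0$, and it vanishes wherever $D=0$. Since $D/\bar D\to1$ as $t\to0$, we get $|D|\leq\bar D$ on $(0,\ell]$. Suppose that $\kappa(\gamma(\ell))>k$ and $D(\ell)\neq0$. Then the second inequality in (\ref{chain}) is strict at $t=\ell$, because $\bar u(\ell)=1$. So $(D/\bar D)^2$ has negative derivative at $\ell$, and (\ref{pointwise}) follows.

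By (\ref{cut}), $E(\Omega)$ covers $B(x,R)$ except for $x$ and the image of the null set $\{t^2(h^2+k)=4\pi^2\}$. The area formula, Lemma \ref{jacobian}, (\ref{pointwise}), and Proposition \ref{model} now yield
\[
\eta(B(x,R))\leq\int_\Omega|D|\leq\int_\Omega\bar D\leq\int_{U_R}\bar D\leq\eta^k(B^k(R)).
\]
If the open set $\mathcal O=B(x,R)\cap\{\kappa>k\}$ is not empty, then $\Omega\cap E^{-1}(\mathcal O)$ has positive measure, because its image does. By (\ref{pointwise}), the second inequality above is then strict.
\end{proof}

\smallskip

\section{Laplacian and Hessian Comparison}\label{Laplace}

In this section, we prove the Laplacian comparison theorem \cite[Corollary 9.4]{AgLe}. Twice differentiability at a point is meant in the weak sense that there is a second order Taylor expansion at that point.

\begin{thm}[Sub-Laplacian Comparison Theorem]\label{LaplaceThm}
Let $M$ be a complete three dimensional Sasakian manifold, and let $r$ be twice differentiable at $p\neq x$. Put $\ell=r(p)$, $\mu=(v_0r(p))^2+k$, and $\tau=\ell\sqrt{|\mu|}$.
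\begin{enumerate}
\item If $\kappa\geq k$, then $\ell^2\mu<4\pi^2$ and
\[
\Delta_Hr(p)\leq\frac{\bar D'(\ell)}{\bar D(\ell)}=
\begin{cases}
\frac{\tau(\sin\tau-\tau\cos\tau)}{\ell(2-2\cos\tau-\tau\sin\tau)}&\text{if }\mu>0,\\[3pt]
\frac{\tau(\tau\cosh\tau-\sinh\tau)}{\ell(2-2\cosh\tau+\tau\sinh\tau)}&\text{if }\mu<0,\\[3pt]
\frac4\ell&\text{if }\mu=0.
\end{cases}
\]
\item If $\kappa\leq k$ and $\ell^2\mu<4\pi^2$, then $\Delta_Hr(p)\geq\bar D'(\ell)/\bar D(\ell)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\gamma$ be any minimizing geodesic from $x$ to $p$, so that $p=(\ell,0,0)$ in its chart. Since $r(s,0,0)=s$ for $0\leq s\leq\ell$, we have $r_s=1$ and $r_{ss}=0$ at $p$. Inequality (\ref{barrier}) holds for all $(a,b)$ and both signs of $\eps$. Its first order terms give $r_y=0$ and $r_z=-h$ at $p$. Therefore
\begin{equation}\label{first}
\dot\gamma(\ell)=\nabla_Hr(p),\qquad h=-v_0r(p),
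\end{equation}
and $\mu=h^2+k$ as before. Its second order terms give
\begin{equation}\label{q}
q(a,b):=r_{yy}a^2+2r_{yz}ab+r_{zz}b^2\leq Q_\ell(u)\quad\text{for all }u\in\U_\ell(a,b).
\end{equation}
The fields $v_1=G^{-1}(\partial_s+A\partial_z)$ and $v_2=\partial_y$ are an orthonormal frame of $\Delta$, with divergences $0$ and $G_y/G$. So $\Delta_H=\partial_s^2+\partial_y^2-h\partial_y$ on $\{y=0\}$, and
\[
\Delta_Hr(p)=q(1,0).
\]
When $\ell^2\mu<4\pi^2$, let $\bar u$ be the Jacobi function for $\mu$ in $\U_\ell(a,b)$. By Lemma \ref{index}(1), it is enough to compare $q(a,b)$ with $\bar Q_\ell(\bar u)$.

Assume that $\kappa\geq k$. Then $Q_\ell\leq\bar Q_\ell$, and $\ell^2\mu\leq4\pi^2$ by (\ref{cut}). Suppose that $\ell^2\mu=4\pi^2$. Then $u_0=\sin(2\pi s/\ell)$ is a Jacobi function for $\mu$ in $\U_\ell(0,0)$. For $u$ in $\U_\ell(1,0)$ and all real $\lambda$, (\ref{q}) and (\ref{parts}) give
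\[
q(1,0)\leq\bar Q_\ell(u+\lambda u_0)=\bar Q_\ell(u)+4\pi\lambda/\ell,
\]
which is absurd. So $\ell^2\mu<4\pi^2$, and (1) follows from
\[
q(a,b)\leq Q_\ell(\bar u)\leq\bar Q_\ell(\bar u).
\]

Assume now that $\kappa\leq k$ and $\ell^2\mu<4\pi^2$. Then $Q_\ell\geq\bar Q_\ell$, so $Q_\ell$ is positive definite on $\U_\ell(0,0)$ by (\ref{Wirtinger}). By Lemmas \ref{index}(3) and \ref{jacobian}, $E$ is a local diffeomorphism at the parameters of $\gamma$. By (\ref{first}), $\gamma$ is the only minimizing geodesic from $x$ to $p$. Minimizing geodesics from $x$ to points near $p$ have bounded $h$, by (\ref{cut}) applied with a lower bound for $\kappa$ on a compact ball. By compactness, their parameters tend to those of $\gamma$ as their endpoints tend to $p$.

For small $\eps$, the minimizing geodesic to $(\ell,\eps a,\eps b)$ is therefore given by the local inverse of $E$. It is the lift of a graph $f_\eps$ which depends smoothly on $\eps$, with $f_0=0$. Write $f_\eps=\eps u+O(\eps^2)$. Since $f_\eps(\ell)=\eps a$ and $Z(f_\eps)=\eps b$, the function $u$ lies in $\U_\ell(a,b)$. Since $r(\ell,\eps a,\eps b)=L(f_\eps)$, (\ref{expand}) shows that $q(a,b)=Q_\ell(u)$. By (\ref{Wirtinger}) and Lemma \ref{index}(2),
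\[
q(a,b)=Q_\ell(u)\geq\bar Q_\ell(u)\geq\bar Q_\ell(\bar u),
\]
which proves (2).
\end{proof}

\begin{rem}
The proof compares the whole form $q$ with $\bar Q_\ell(\bar u)$. Cramer's rule, (\ref{parts}), and the Wronskian identity $u_1u_2'-u_2u_1'=w_1$ give
\[
\bar Q_\ell(\bar u)=\frac{\bar D'(\ell)a^2-2\bar w_1(\ell)ab+\bar u_1(\ell)b^2}{\bar D(\ell)}.
\]
In the notation of \cite[Proposition 7.4]{AgLe}, the nonconstant $2\times2$ block of the Hessian matrix of $-r^2/2$ is the matrix of the form $-\ell\,q(a,-\ell b)$. So we have also obtained the Sasakian Hessian comparison theorem \cite[Theorem 9.3]{AgLe}, with the same condition $\ell^2\mu<4\pi^2$ in the reverse direction.
\end{rem}

\begin{rem}
The condition $\ell^2\mu<4\pi^2$ in (2) is not stated in \cite{AgLe}, but the inequality is false without it. In the Heisenberg group, let $p$ lie on a horizontal straight line through $x$. Then $r$ is smooth near $p$ and $v_0r(p)=0$. Both parts of Theorem \ref{LaplaceThm} with $k=0$ give $\Delta_Hr(p)=4/\ell$. We also have $\kappa\leq1$, whereas for $k=1$ the quotient $\bar D'(\ell)/\bar D(\ell)$ tends to $+\infty$ as $\ell$ decreases to $2\pi$.
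\end{rem}

\end{document}
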